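# Cluster variables of degree one and the cluster modular groups of dimer models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A consistent dimer model on the torus determines a quiver, and the symmetries of the associated cluster algebra form its cluster modular group. Square moves and geometric $R$-matrices are known to give an abelian subgroup of rank $b-3$, where $b$ is the number of boundary lattice points of the perfect matching polygon. We prove that this subgroup has finite index whenever the polygon has an interior lattice point. The proof rests on a classification of the cluster variables of degree one, which play the role of divisorial ideals.

## 1. Introduction

### 1.1. Backgrounds

Fock and Goncharov attached to every quiver a discrete group, the cluster modular group [FG]. Its elements are represented by sequences of mutations that return the quiver to itself, and it generalizes the mapping class group of a surface. It has been computed for Dynkin and Euclidean quivers and for quivers from surfaces (see [ASS]). In other cases one can often find many elements. It is much harder to show that no others exist, because the mutation class is usually infinite.

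### 1.2. The case of dimer models

Let $\Gamma$ be a consistent dimer model whose polygon $\Delta$ has $g\geq1$ interior and $b$ boundary lattice points. Let $G$ be the cluster modular group of its quiver. Goncharov and Kenyon constructed an integrable system from $\Gamma$ [GK], and elements of $G$ supply discrete dynamics on it and on its deformations.

Following a prediction of Fock and Marshakov [FM], George and Inchiostro computed the part of $G$ that comes from square moves [GI]. George and Ramassamy added geometric $R$-matrices [GR]. The resulting group contains an abelian group $T$ of rank $b-3$, the group of *translations*.

These constructions start from configurations visible on the torus. Mutation at an arbitrary vertex leaves the class of dimer models, and a long sequence of such mutations might return to the initial quiver in a new way. This leads to the following problem.

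**Question 1.1.** How much larger than $T$ is $G$? In particular, does every element of $G$ have a power which is a translation?

When $g=1$, the groups in question are the symmetry groups of $q$-Painlevé equations [BGM], and Mizuno determined them using rational surfaces [Miz]. For $g\geq2$ we are not aware of any general upper bound for $G$, or even of a proof that $G$ is finitely generated.

Our strategy comes from Nakajima's work on the toric singularity $R$ defined by $\Delta$ [Nak]. He considers modules giving non-commutative crepant resolutions whose summands all have rank one, and records the summands in the class group $\mathrm{Cl}(R)$. Finitely many such modules contain $R$, by a theorem of Bruns and Gubeladze [BG], and all others are twists of these by divisorial ideals. For reflexive polygons he realizes the twists by mutations.

We follow the same plan for cluster variables. Rank is replaced by the degree $\delta$ for which all initial variables have degree one. The class group is replaced by a group $L$ of rank $b-3$ that surjects onto it.

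**Theorem 1.2** (see Theorems 3.5, 4.3 and 5.3). *Let $\Gamma$ be a consistent dimer model with $g\geq1$.*

1. *Every cluster variable has positive degree.*
2. *The group $T\cong L$ acts simply transitively on the cluster variables of degree one.*
3. *$T$ has finite index in $G$. Thus $G$ is virtually $\mathbb Z^{b-3}$, and it is finite if and only if $b=3$.*

In this theorem all mutations are allowed, and the sides of $\Delta$ may have any lattice length. We do not give a formula for the finite index. (When $g=0$, the exchange matrix is zero and $G$ is a symmetric group.)

In Section 3 we evaluate cluster variables on Jacobians of spectral curves, using Fock's description of dimer weights by theta functions [Fo]. A convexity argument then shows that a variable of degree one is determined by its class in $L$. In Section 4 we combine this with the known translations. In Section 5 we prove the analogue of the finiteness theorem of Bruns and Gubeladze and deduce part (3).

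### Conventions and Notations

The vertex set of a quiver is $Q_0$, and $0\in Q_0$ is a fixed vertex. The exchange matrix $B=(b_{ij})$ is given by $b_{ij}=\#\{i\to j\}-\#\{j\to i\}$. For $m\in\mathbb Z^{Q_0}$ we write $A^m=\prod_iA_i^{m_i}$. Cluster algebras have trivial coefficients unless we say otherwise.

## 2. Preliminaries

### 2.1. Cluster variables and cluster modular groups

Let $(A_i)_{i\in Q_0}$ be the initial cluster. The *cluster modular group* $G$ consists of the automorphisms $\phi$ of the field $\mathbb Q(A_i)$ for which $((\phi A_i)_i,B)$ is a seed, up to ordering. These are the direct cluster automorphisms of [ASS]. They permute the cluster variables and the clusters.

We use three standard results.

**(C1)** Every cluster variable is a Laurent polynomial with non-negative integer coefficients in every cluster [FZ1, LS].

**(C2)** With principal coefficients $y_k$, a cluster variable has the form
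$$x=A^{\mathbf g_x}F_x(X),\qquad X_k=y_k\prod_jA_j^{b_{jk}},$$
where $F_x\neq0$ is a polynomial with non-negative coefficients. It is a Laurent polynomial over $\mathbb Z[y]$ in every cluster. Setting all $y_k=1$ recovers the variable with trivial coefficients [FZ4, LS].

**(C3)** Let $d(x,x')$ be the exponent of $x$ in the denominator of $x'$, expanded in a cluster containing $x$. It is independent of that cluster. It equals $-1$ if $x=x'$, equals $0$ if $x\neq x'$ lie in a common cluster, and is positive otherwise [CL].

A *grading* is a homomorphism $\kappa$ from $\mathbb Z^{Q_0}$ to an abelian group which kills the columns of $B$. Every cluster variable $x$ is then homogeneous, of degree $\kappa(x)=\kappa(\mathbf g_x)$. A grading is determined by its values on any one cluster. The real gradings form the space $K=\ker B\subset\mathbb R^{Q_0}$, on which $G$ acts.

### 2.2. Dimer models and labels

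For dimer models and their quivers we follow [Nak, §3]. Consistent dimer models are the minimal bipartite graphs of [GK]. The faces of $\Gamma$ are the vertices of the quiver, and we write $2n_i$ for the number of sides of the face $i$.

Let $Z$ be the set of zigzag paths. They correspond to the primitive boundary segments of $\Delta$, so $|Z|=b$. By [GK],
$$|Q_0|=2g+b-2,\qquad \operatorname{rank}B=2g. \tag{2.1}$$

Let $\mathbb Z^Z_0$ be the group of integral combinations of zigzag paths with coefficient sum zero. For a first homology class $m$ of the torus, put $\operatorname{div}(m)=\sum_\alpha(m\cdot\alpha)\,\alpha$, where $m\cdot\alpha$ is the intersection number. Define
$$L=\mathbb Z^Z_0/\operatorname{div}(\mathbb Z^2).$$
This group has rank $b-3$. Adding up the coefficients of the zigzag paths belonging to each side of $\Delta$ gives a surjection
$$L\longrightarrow\overline L=\mathbb Z_0^{\{\text{sides}\}}/\mathbb Z^2\cong\mathrm{Cl}(R).$$

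The *label* of the face $i$ is
$$\lambda_i=\sum_\alpha(\gamma\cdot\alpha)\,\alpha\in L,$$
where $\gamma$ is any path from the face $0$ to the face $i$. This is the discrete Abel map of [Fo]. Put $\delta(e_i)=1$ and $\lambda(e_i)=\lambda_i$.

**Lemma 2.1.**

1. *The maps $\delta$ and $\lambda$ are gradings. The kernel of $(\delta,\lambda)$ is rationally spanned by the columns of $B$. Hence every real grading is $c\delta+\ell\circ\lambda$ for some $c\in\mathbb R$ and $\ell\in\operatorname{Hom}(L,\mathbb R)$.*
2. *Distinct faces have distinct labels.*

*Proof.* (1) Let $\alpha_1,\beta_1,\dots,\alpha_n,\beta_n$ be the zigzag paths turning at the successive corners of a face $k$. With a suitable numbering, the tails of the arrows into $k$ have labels $\lambda_k+\beta_r-\alpha_r$. The heads of the arrows out of $k$ have labels $\lambda_k+\beta_r-\alpha_{r+1}$. Thus $(\delta,\lambda)$ kills the $k$-th column of $B$.

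Zigzag paths with linearly independent homology classes share an edge. Therefore the differences of labels generate $L$, and $(\delta,\lambda)$ maps onto $\mathbb Z\oplus L$. Now compare ranks using (2.1).

(2) The extremal perfect matchings at the two ends of a side differ by the zigzag paths of that side [Gul, IU]. So the image of $\lambda_i$ in $\mathrm{Cl}(R)$ is, up to a global sign, the class of the divisorial ideal $T_{0i}$ of [Nak, §3.3]. These ideals are the summands of a basic module, so they are pairwise non-isomorphic. ∎

We call $\delta(x)$ the *degree* and $\lambda(x)$ the *label* of a cluster variable $x$.

### 2.3. Perfect matchings

For a perfect matching $p$, let $p(i)$ be the number of sides of the face $i$ that lie in $p$. Define
$$c_p=(p(i)-n_i+1)_i\in\mathbb Z^{Q_0},\qquad H=\sum_pA^{-c_p}.$$
If the edge between the faces $i$ and $j$ is given the weight $(A_iA_j)^{-1}$, then $A^{-c_p}=\operatorname{wt}(p)\prod_iA_i^{n_i-1}$. Weights of this kind were used by Speyer [Spe].

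Recall that an extremal perfect matching is the only one in its homology class, and that every edge lies in some extremal perfect matching (see [Bro, IU] or [Nak, §3.3]).

**Lemma 2.2.** *If $p$ is extremal, then $c_p=0$. The convex hull of all the $c_p$ is a neighbourhood of the origin in the column space $K^\perp$ of $B$.*

*Proof.* Let $p$ be extremal. If it contained every second side of a face, exchanging these for the remaining sides would give another perfect matching in the same class. Hence $p(i)\leq n_i-1$ for all $i$. The sum of the $p(i)$ is the number of vertices of $\Gamma$. By Euler's formula, so is the sum of the $n_i-1$. Thus $c_p=0$.

The map $p\mapsto c_p$ extends to an affine map on real functions on the edges. Its linear part sends the boundary of the face $k$ to the $k$-th column of $B$, up to sign. It sends a zigzag path to zero, since the contributions of consecutive edges cancel at their common corner. Face boundaries and zigzag paths span $H_1(\Gamma,\mathbb R)$, so every $c_p$ lies in $K^\perp$.

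Let $\rho$ be the average of the extremal perfect matchings. It is positive on every edge, and $c_\rho=0$. Add to $\rho$ a small multiple, of either sign, of a face boundary. The result is non-negative and has sum one at every vertex. By Birkhoff's theorem it is a convex combination of perfect matchings. So the convex hull contains small positive and negative multiples of every column of $B$. ∎

**Corollary 2.3.** *The element $H$ has degree zero for every real grading. As a function of $\log A\in\mathbb R^{Q_0}/K$ it is proper and has positive definite Hessian. The function $h(\nu)=\max_pc_p\cdot\nu$ is also proper on $\mathbb R^{Q_0}/K$.*

## 3. Cluster variables on Jacobians of spectral curves

### 3.1. The integrable system of a dimer model

Let $\mathcal L=H^1(\Gamma,\mathbb C^\times)$ be the torus of edge weights modulo gauge transformations. Let $X_k$ be the weight of the boundary of the face $k$. Fix an extremal perfect matching $p_0$. For a lattice point $v\in\Delta$, put $H_v=\sum_p\operatorname{wt}(p)/\operatorname{wt}(p_0)$, where $p$ runs over the perfect matchings of class $v$. We need the following results.

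**Theorem 3.1** (Goncharov–Kenyon [GK], Fock [Fo]; see also [BCT, GGK]).

1. *The torus $\mathcal L$ has a log-canonical Poisson structure with $\{X_i,X_j\}=b_{ij}X_iX_j$. The weights of the zigzag paths are Casimirs, and the $H_v$ commute with each other.*
2. *Consider the map on $\mathcal L$ given by the zigzag weights and the $H_v$. A general fibre determines a smooth curve $C$ of genus $g$ with Newton polygon $\Delta$, and a general such curve arises in this way. The points at infinity of $C$ are indexed by $Z$, and the divisors of monomials are the $\operatorname{div}(m)$. Hence there is a homomorphism $a:L\to J=\operatorname{Jac}(C)$.*
3. *The fibre is birational to $J$. In the notation of the proof of Lemma 2.1, the face weights at $z\in J$ are*
$$X_k(z)=-\prod_{r=1}^{n}\frac{\varphi_e(\alpha_r,\beta_r)}{\varphi_e(\alpha_{r+1},\beta_r)},\qquad \varphi_e(\alpha,\beta)=\frac{\theta(e+\beta-\alpha)}{E(\alpha,\beta)},\qquad e=z+a(\lambda_k).$$
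*Here $\theta$ is the Riemann theta function and $E$ is the prime form.*

For $s\in L$, let $\Theta_s$ be the divisor of $\theta(z+a(s))$. It is reduced and irreducible, and $\Theta_s=\Theta_{s'}$ only if $a(s)=a(s')$. Part (3) gives
$$\operatorname{div}X_k=\sum_jb_{jk}\Theta_{\lambda_j}. \tag{3.1}$$

When $\theta(e)=0$, Fay's trisecant identity [Fay] becomes
$$\varphi_e(\alpha,\beta)\varphi_e(\alpha',\beta')=\varphi_e(\alpha,\beta')\varphi_e(\alpha',\beta).$$
The product in part (3) then telescopes. Its factors are finite and non-zero at a general point of $\Theta_{\lambda_k}$, because distinct points of $C$ have distinct images in $J$. Therefore
$$X_k=-1\quad\text{on }\Theta_{\lambda_k}. \tag{3.2}$$

Statements like the next one appear in [GI, GR]. We include a proof.

**Lemma 3.2.** *If $0\neq s\in L$, then $a(s)\neq0$ for a general fibre.*

*Proof.* The condition $a(s)=0$ is closed, so suppose that it holds on all general fibres. Take a general Laurent polynomial $P$ with Newton polygon $\Delta$, and a monomial $w^v$ with $v$ in the interior of $\Delta$. Consider the function $f=P/w^v$ on $(\mathbb C^\times)^2$. All its level curves have the same points at infinity.

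Every level curve is reduced and irreducible. Indeed, a proper factor of its equation would impose a multiplicative relation on the coordinates of a proper subset of the points at infinity. For general $P$ there is no such relation.

By assumption, $s$ is the divisor of a rational function on the generic fibre of $f$. Regard this as a rational function on $(\mathbb C^\times)^2$. Its zeros and poles are level curves of $f$. After multiplication by a rational function of $f$ it is a unit, hence a constant times a monomial. So $s=\operatorname{div}(m)$, which is zero in $L$. ∎

### 3.2. Degrees of cluster variables

By Lemmas 2.1(2) and 3.2, the divisors $\Theta_{\lambda_j}$ are pairwise distinct on a general fibre. For a cluster variable $x$, the function $F_x(X)$ is positive at positive weights. So it is not identically zero on a general fibre, and we can define the divisor
$$D_x=\operatorname{div}F_x(X)+\sum_j(\mathbf g_x)_j\,\Theta_{\lambda_j}\quad\text{on }J.$$

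**Lemma 3.3.** *The divisor $D_x$ is effective, and it is linearly equivalent to $(\delta(x)-1)\Theta_0+\Theta_{\lambda(x)}$.*

*Proof.* The linear equivalence follows from the theorem of the square.

On the universal cover of $J$, choose a holomorphic equation $\theta_j$ for $\Theta_{\lambda_j}$. By (3.1), the function $y_k=X_k\prod_j\theta_j^{-b_{jk}}$ is holomorphic and nowhere zero. Substitute $A_j=\theta_j$ and these $y_k$ into the variable $x$ with principal coefficients. We obtain a meromorphic function with divisor $D_x$. By (C2), it is holomorphic away from the $\Theta_{\lambda_j}$.

Fix $k$ and write $x=\sum_rC_rA_k^r$, where the $C_r$ do not involve $A_k$. The variable $x$ is also Laurent in the cluster obtained by mutating at $k$. So, for $r<0$, the coefficient $C_r$ is divisible by $(1+X_k)^{-r}$, with quotient Laurent in the $A_j$, $j\neq k$. At a general point of $\Theta_{\lambda_k}$ the other $\theta_j$ are units, and $(1+X_k)/\theta_k$ is holomorphic by (3.2). Hence there is no pole along $\Theta_{\lambda_k}$. ∎

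The next lemma turns information on Jacobians into information at positive real points.

**Lemma 3.4.** *Let $u=A^{m}F(X)$, where $X_k=\prod_jA_j^{b_{jk}}$ and $F\neq0$ is a polynomial with non-negative coefficients. Assume that $\delta(m)=0$ and $\lambda(m)=0$. Assume also that*
$$\operatorname{div}F(X)=-\sum_jm_j\Theta_{\lambda_j}$$
*on a general fibre. Then $u$ has a critical point in $\mathbb R_{>0}^{Q_0}$.*

*Proof.* By Lemma 2.1(1), there are $N\geq1$ and $m'\in\mathbb Z^{Q_0}$ with $Nm=Bm'$. Consider the function $U=X^{m'}F(X)^N$ on $\mathcal L$. By (3.1), it has no zeros or poles on $J$, so it is constant on a general fibre. The Hamiltonian vector fields of the $H_v$ are tangent to the fibres. Thus $\{H_v,U\}=0$ for all $v$.

The edge weights $(A_iA_j)^{-1}$ define a map $\mathbb R_{>0}^{Q_0}\to\mathcal L$. It makes all zigzag weights equal to $1$ and gives $X_k=\prod_jA_j^{b_{jk}}$. By (2.1), its image is the positive part of a symplectic leaf. Taking logarithms identifies this image with $\mathbb R^{Q_0}/K$, carrying a constant non-degenerate Poisson bivector $\Pi$. On it we have $U=u^N$, and $\sum_vH_v=H$ by Lemma 2.2. Hence
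$$\Pi(dH,dU)=0.$$

By Corollary 2.3, $H$ has a minimum with non-degenerate Hessian. Differentiating the identity at that point gives
$$\Pi(\operatorname{Hess}(H)\xi,\,dU)=0$$
for every tangent vector $\xi$. So $dU$ vanishes there. ∎

**Theorem 3.5.** *Every cluster variable $x$ has $\delta(x)\geq1$. If $\delta(x)=1$ and $\lambda(x)=0$, then $x=A_0$.*

*Proof.* The divisor $D_x$ is effective and numerically equivalent to $\delta(x)\Theta_0$. Since $\Theta_0$ is ample, $\delta(x)\geq0$.

Suppose that $\delta(x)=0$. Then $D_x=0$, so $a(\lambda(x))=0$ on a general fibre. Lemma 3.2 gives $\lambda(x)=0$. By Lemma 3.4, $x$ has a critical point in $\mathbb R_{>0}^{Q_0}$. This is impossible, because every cluster is a coordinate system on $\mathbb R_{>0}^{Q_0}$.

Suppose now that $\delta(x)=1$ and $\lambda(x)=0$. The polarization is principal, so $\Theta_0$ is the only effective divisor in its linear equivalence class. Thus $D_x=\Theta_0$. By Lemma 3.4, $u=x/A_0$ has a critical point $o$.

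By (C1), $u$ is a convex function of the logarithms of the initial variables. So it attains its global minimum at $o$. Again by (C1), $u^{-1}=A_0/x$ is a convex function of the logarithms of any cluster containing $x$. So $u^{-1}$ also attains its global minimum at $o$. Hence $u$ is constant. Both $u$ and $u^{-1}$ are positive integers by (C1), and therefore $x=A_0$. ∎

## 4. Translations of cluster variables of degree one

The automorphisms in this section are those of [GI, GR]. We review them in order to follow their effect on labels and on $H$.

A *dimer seed* is a seed whose exchange matrix comes from a consistent dimer model $\Gamma'$, with zigzag paths identified with $Z$, such that:

- all its variables have degree one;
- the differences of their labels are given by intersection numbers in $\Gamma'$, as in subsection 2.2;
- the sum $\sum_pA^{-c_p}$, formed for $\Gamma'$ in these variables, equals $H$.

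Bivalent vertices are allowed here. The initial seed is a dimer seed.

**Lemma 4.1.** *Inserting or removing a bivalent vertex preserves dimer seeds. A square move is a mutation, and it takes a dimer seed to a dimer seed.*

*Proof.* Inserting a bivalent vertex between the faces $i$ and $j$ divides $\sum_p\operatorname{wt}(p)$ by $A_iA_j$ and raises $n_i$ and $n_j$ by one. So $H$ is unchanged.

Let $k$ be a quadrilateral face, and let $x_1,\dots,x_4$ be the variables of its neighbours in cyclic order. The monomials $x_1x_3$ and $x_2x_4$ are coprime. Otherwise, mutation at $k$ would give a variable of degree at most zero, contrary to Theorem 3.5. Hence the square move is the mutation
$$A_kA_k'=x_1x_3+x_2x_4.$$
The new variable has degree one. Its label is $\lambda_k+\beta_1+\beta_2-\alpha_1-\alpha_2$, which is the label of the new face.

Perform the move as urban renewal, so that each neighbouring face gains two sides. By the urban renewal identity (see [Spe]), $\sum_p\operatorname{wt}(p)$ is multiplied by $A_k/(A_k'x_1x_2x_3x_4)$. The factor $\prod_iA_i^{n_i-1}$ is multiplied by the inverse of this expression. ∎

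Suppose that a sequence of these moves ends at a dimer model isotopic to $\Gamma$. It defines an element $\phi\in G$ which fixes $H$ and $\delta$. The isotopy induces a permutation $\sigma$ of $Z$ preserving the set of zigzag paths of each side. For some $s\in L$ we have
$$\lambda(\phi x)=\sigma\lambda(x)+\delta(x)s. \tag{4.1}$$
Indeed, both sides are gradings, and they agree on the initial cluster. The main theorem of [GI] says that, for $g\geq1$, the image of $s$ in $\overline L$ can be prescribed arbitrarily. In the language of [Nak], square moves realize the twist by any divisorial ideal.

Next, consider a side of $\Delta$ of lattice length $l\geq2$. Its zigzag paths $\zeta_1,\dots,\zeta_l$ cut the torus into $l$ strips. Number them cyclically so that the face $0$ lies between $\zeta_l$ and $\zeta_1$. Write $\lambda^j$ for the coefficient of $\zeta_j$, and define the gradings
$$\kappa_j=\lambda^j-\lambda^{j+1}\quad(1\leq j<l),\qquad \kappa_l=\lambda^l-\lambda^1+\delta.$$
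With the appropriate direction of numbering, $\kappa_j$ is $1$ on the faces between $\zeta_j$ and $\zeta_{j+1}$ and $0$ on all other faces.

**Lemma 4.2.** *There is an element $r_j\in G$ which fixes $H$ and $\delta$ and satisfies*
$$\lambda(r_jx)=\lambda(x)-\kappa_j(x)(\zeta_j-\zeta_{j+1}).$$

*Proof.* By [GR], the moves of Lemma 4.1 bring the strip between $\zeta_j$ and $\zeta_{j+1}$ into the form of a cyclic chain of hexagons. We work in that dimer seed. Number the hexagons $1,\dots,n$. Here $n$ is the width of $\Delta$ measured from the given side, so $n\geq2$. The hexagons form an oriented cycle in the quiver. The arrow $k\to k+1$ lies on two triangles, whose third vertices $k^+$ and $k^-$ lie outside the strip, across $\zeta_j$ and $\zeta_{j+1}$ respectively.

The cluster $R$-matrix [ILP, GS] is an element $r_j\in G$ with the following action. It fixes the variables outside the cycle, and it multiplies each variable on the cycle by
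$$W=\frac1M\sum_{k=1}^n\frac{A_{k^+}A_{k^-}}{A_kA_{k+1}}.$$
Here $M$ is the greatest common divisor of the numerators. (For $n=2$, this is mutation at both vertices followed by their transposition.)

Since $\delta(r_jA_1)=1-\delta(M)$, Theorem 3.5 gives $M=1$. Thus $\delta(W)=0$.

Passing from $k$ to $k^+$ crosses $\zeta_j$ and one further zigzag path. Passing from $k+1$ to $k^-$ crosses $\zeta_{j+1}$ and the same further path in the opposite direction. Hence $\lambda(W)=\zeta_{j+1}-\zeta_j$, which gives the formula for labels.

Finally, $r_j$ multiplies a Laurent monomial $A^m$ by $W^{\kappa_j(m)}$. By Corollary 2.3, $H$ has $\kappa_j$-degree zero, so it is fixed. ∎

**Theorem 4.3.** *For each $s\in L$ there is exactly one cluster variable $x_s$ of degree one and label $s$. There is a subgroup $T=\{t_s\mid s\in L\}\cong L$ of $G$ which fixes $H$ and satisfies $t_s(x_{s'})=x_{s+s'}$.*

*Proof.* Let $G'$ be the group generated by the elements in (4.1) and all the $r_j$. It fixes $H$ and $\delta$, and it acts on the labels of degree one variables by affine maps.

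For each side, the maps induced by the $r_j$ are the standard generators of an affine symmetric group. They therefore generate all permutations of the $\zeta_j$ and all translations by the $\zeta_i-\zeta_j$. Taken over all sides, these differences generate the kernel of $L\to\overline L$.

Given $s\in L$, choose an element as in (4.1) whose translation part has the same image as $s$ in $\overline L$. Correcting it by the $r_j$, we obtain $t_s\in G'$ which adds $s$ to the label of every variable of degree one.

The variable $x_s=t_s(A_0)$ has degree one and label $s$. If $x$ is another such variable, then $t_s^{-1}x=A_0$ by Theorem 3.5. This proves uniqueness. The $x_s$ include the initial cluster, so an element of $G$ is determined by its values on them. Hence $t_st_{s'}=t_{s+s'}$. ∎

## 5. The cluster modular group

We first show that the degree does not depend on the choice of a dimer model.

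**Lemma 5.1.** *The group $G$ preserves $\delta$.*

*Proof.* The cone of real gradings that are non-negative on all cluster variables is stable under $G$. It contains $\delta$ by Theorem 3.5.

Let $c\delta+\ell\circ\lambda$ lie in this cone. Evaluating on $x_s$ gives $c+\ell(s)\geq0$ for every $s\in L$, so $\ell=0$. Thus the cone is the ray through $\delta$. Since $\delta$ is the primitive integral vector on this ray, it is fixed. ∎

The next result replaces the finiteness of the number of rank one maximal Cohen–Macaulay modules used in [Nak]. Put $f(s)=d(A_0,x_s)$.

**Proposition 5.2.** *There is a positive definite symmetric form $\beta$ on $L\otimes\mathbb R$ such that*
$$f(s)=\tfrac12\beta(s,s)+O(1+\|s\|).$$
*In particular, only finitely many variables of degree one share a cluster with $A_0$.*

*Proof.* For $\nu\in\mathbb Z^{Q_0}$ and a subtraction-free rational function $y$, let $\nu(y)$ be the order at $\varepsilon=0$ of $y$ after the substitution $A_i=\varepsilon^{\nu_i}$. This identifies $\mathbb Z^{Q_0}$ with the set of semifield homomorphisms to $(\mathbb Z,\min,+)$. So $G$ acts on $\mathbb Z^{Q_0}$ by $\nu\mapsto\nu\circ\phi$.

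If $\kappa$ is an integral grading, then $(\nu+\kappa)(x)=\nu(x)+\kappa(x)$ for every cluster variable $x$. Hence the action descends to the quotient by $K\cap\mathbb Z^{Q_0}$.

Let $\nu_0$ be the basis vector at the vertex $0$, so that $f(s)=-\nu_0(x_s)$. We have $\nu(H)=-h(\nu)$ for every $\nu$, and $T$ fixes $H$. Since $h$ is proper by Corollary 2.3, the $T$-orbit of $\nu_0$ is finite modulo $K$. So there is a subgroup $L'\subset L$ of finite index such that $\nu_0\circ t_u-\nu_0$ is a grading for every $u\in L'$.

Evaluate this grading on $x_s$. By Lemma 2.1(1),
$$f(s+u)-f(s)=c(u)+\beta(u,s)\qquad(u\in L',\ s\in L),$$
where $c(u)\in\mathbb Z$ and $\beta(u,-)\in\operatorname{Hom}(L,\mathbb Z)$.

Computing $f(s+u+u')$ in different ways shows that $\beta$ is additive in $u$ and symmetric on $L'$. So it extends to a rational symmetric form on $L\otimes\mathbb R$. Moreover, $f(s)-\frac12\beta(s,s)$ is an affine function on each coset of $L'$. This gives the estimate.

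By (C3) we have $f\geq-1$, so $\beta$ is positive semi-definite. Suppose that it is degenerate. Since it is rational, some $u\in L'$ of infinite order lies in its radical. Then $f(nu)=-1+nc(u)$ for all $n\in\mathbb Z$, which forces $c(u)=0$. So $f(u)=-1$, and $x_u=A_0$ by (C3). This contradicts $u\neq0$.

Thus $\beta$ is positive definite, and the set $\{s\mid f(s)\leq0\}$ is finite. ∎

We can now answer Question 1.1.

**Theorem 5.3.** *The stabilizer $G_0$ of $A_0$ in $G$ is finite. Every element of $G$ can be written uniquely as $t\phi$ with $t\in T$ and $\phi\in G_0$. In particular, $T$ has finite index $|G_0|$ in $G$.*

*Proof.* By Lemma 5.1, $G$ permutes the variables of degree one. By Theorem 4.3, $T$ acts simply transitively on them. This gives the factorization.

The group $G_0$ permutes the variables of degree one that share a cluster with $A_0$. They form a finite set by Proposition 5.2. This set contains the initial cluster, so the action of $G_0$ on it is faithful. ∎

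**Corollary 5.4.**

1. *The group $G$ is finitely presented.*
2. *Up to translation, only finitely many clusters consist of variables of degree one.*
3. *If $\phi\in G$ has infinite order, then $d(A_i,\phi^nA_j)/n^2$ tends to a positive limit independent of $i$ and $j$. In particular, no element of $G$ has exponentially growing denominator vectors.*

*Proof.* Part (1) follows from Theorem 5.3. For (2), translate the cluster so that it contains $A_0$, and apply Proposition 5.2.

For (3), choose $N\geq1$ with $\phi^N=t_u$. Then $u$ has infinite order. All the $\phi^nA_j$ have degree one, and $d(x_s,x_{s'})=f(s'-s)$. By Proposition 5.2, the limit is $\beta(u,u)/(2N^2)$. ∎

**Example 5.5.** Let $\Delta$ be a triangle with $b=3$ and $g\geq1$. Then $R$ is an isolated cyclic quotient singularity, and the quiver is its McKay quiver. The order of $L$ is twice the area of $\Delta$, which is $|Q_0|$. So the initial variables are the only ones of degree one, and $G$ is the group of permutations of $Q_0$ preserving $B$. In other words, the McKay quiver occurs at no other seed of its cluster algebra.

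**Example 5.6.** For the reflexive polygon of type 4a in [Nak], we have $L\cong\mathrm{Cl}(R)\cong\mathbb Z\times\mathbb Z/2\mathbb Z$, so $G$ is virtually cyclic. This agrees with [BGM, Miz]. The same conclusion now holds for every quadrilateral with $b=4$ and any number $g\geq1$ of interior points.

For $g=1$, the group $G_0$ can contain exceptional Weyl groups [BGM], so it is not generated in general by permutations of parallel zigzag paths and symmetries of $\Delta$. The following problem remains.

**Question 5.7.** How can the finite group $G_0$ be read off from $\Delta$ when $g\geq2$?
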